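\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\pibar{\overline{\Pi}}
\def\veps{\varepsilon}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\dd{{\rm d}}

\title{Short Proofs of the Power Law Boundary Tests\\
for L\'evy Processes at Small Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Doney and Maller determined when a L\'evy process crosses a
boundary $t^\kappa$ near time zero. Their central result is an integral
test for the value of $\limsup_{t\downarrow0}X_t/\sqrt t$. We derive it
from one Taylor estimate of the characteristic exponent and the
Borel--Cantelli lemmas, without decomposing the process and without a
Berry--Esseen or exponential inequality for sums. We also give short
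proofs of their four other theorems. In the one-sided case
$1/2<\kappa<1$, the argument determines the limsup up to an absolute
constant factor.
\end{abstract}

\section{Introduction}\label{s1}

Let $X$ be a real L\'evy process with no Brownian component. Its large
jumps do not affect it near time zero, so we take its L\'evy measure
$\Pi$ to be carried by $[-1,1]$. Then
$E\e^{\ii\theta X_t}=\e^{t\Psi(\theta)}$, where
\[
\Psi(\theta)=\ii\gamma\theta+\int(\e^{\ii\theta x}-1-\ii\theta x)\,\Pi(\dd x),
\]
and $EX_t=\gamma t$. By Blumenthal's $0$-$1$ law,
\[
L_\kappa(X):=\limsup_{t\downarrow0}\frac{X_t}{t^\kappa},\qquad\kappa>0,
\]
is a.s.\ a constant in $[-\infty,\infty]$. Khintchine's law of the
iterated logarithm \cite{kh} settles the case $\kappa<1/2$. Classical
results on $X_t/t$ (see \cite{b,rog}) settle $\kappa\ge1$, except when
$\kappa>1$ and $X$ has bounded variation and zero drift. Bertoin, Doney
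and Maller \cite{bdm} solved all the remaining cases, in the five
theorems recalled in Sections \ref{s2} and \ref{s3}. Our purpose is to
give simpler proofs of them, and first of all of Theorem \ref{t22}, the
test for $\kappa=1/2$.

The original proof of that test removes the jumps larger than a moving
level and controls their compensator. It then computes a small-time limit
of third moments, in order to transfer a non-uniform Berry--Esseen
theorem from random walks to the truncated process. Savov \cite{sav1}
refined this method to cover other norming functions, and studied the
one-sided problem in \cite{sav2}. Einmahl \cite{ein} extended the
two-sided test to $\mathbb R^d$. He keeps the truncation and the third
moment limit, and replaces the Berry--Esseen theorem by a Fuk--Nagaev
type inequality and a Gaussian comparison theorem for sums of random
vectors. K\"uhn \cite{kuhn} treats two-sided upper functions by maximal
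inequalities, under conditions which exclude a finite positive limsup.

None of these tools is needed here. The test only asks for a
\emph{threshold} in $a$ for the probabilities $P(X_t>a\sqrt t)$, so the
indicator of $(a,\infty)$ can be replaced by a fixed smooth function.
The resulting expectation can be read off from $\Psi$. The complete
proof is in Section \ref{s42}.

We use the L\'evy--It\^o decomposition, the compensation (Mecke) formula
for its Poisson measure $N$, the strong Markov property and time
reversal. The only limit theorem for L\'evy processes that we quote is
the following \cite[Prop.~III.8]{b}:
\begin{equation}\label{drift}
\text{a subordinator with zero drift is a.s.\ $o(t)$ as $t\downarrow0$.}
\end{equation}
No result of \cite{bdm} is assumed. Borrowed ideas are credited in the
remarks after the statements. Numbered references to \cite{bdm} are to
its arXiv version of March 2006.

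Write $\Delta_t=X_t-X_{t-}$, and $X\in bv$ if $X$ has bounded variation.
The measures $\Pi^{(+)}$ and $\Pi^{(-)}$ on $(0,1]$ describe the sizes
of the upward and downward jumps. Their tails are $\pibar^{(\pm)}$, and
$\pibar=\pibar^{(+)}+\pibar^{(-)}$. We set $\inf\emptyset=\infty$ and
$\e^{-1/0}=0$. Sections \ref{s4} and \ref{s5} contain the proofs for
Sections \ref{s2} and \ref{s3}.

\section{Two-Sided Case}\label{s2}

For $\kappa>1/2$ everything depends on the condition
\begin{equation}\label{mom}
\int_0^1\pibar(x^\kappa)\,\dd x=\int|x|^{1/\kappa}\,\Pi(\dd x)<\infty .
\end{equation}

\begin{thm}\label{t21}
Let $\kappa>1/2$. If $\kappa\ge1$ and $X\in bv$, suppose that the drift
is zero.

\noindent(i) Under \eqref{mom}, $X_t/t^\kappa\to0$ a.s.\ as
$t\downarrow0$.

\noindent(ii) If \eqref{mom} fails, then for every deterministic
function $a(\cdot)$ we have
$\limsup_{t\downarrow0}|X_t-a(t)|/t^\kappa=\infty$ a.s.
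\end{thm}

For the square root boundary, define
\[
V(x)=\int_{|y|\le x}y^2\,\Pi(\dd y),\qquad
I(a)=\int_0^1\exp\Big(-\frac{a^2}{2V(x)}\Big)\frac{\dd x}{x},
\]
and $\lambda_I^*=\inf\{a>0:I(a)<\infty\}\in[0,\infty]$.

\begin{thm}\label{t22}
With probability one,
\[
\limsup_{t\downarrow0}\frac{X_t}{\sqrt t}
=-\liminf_{t\downarrow0}\frac{X_t}{\sqrt t}
=\limsup_{t\downarrow0}\frac{|X_t|}{\sqrt t}=\lambda_I^*.
\]
\end{thm}

\begin{remark}
(i) Our proof of Theorem \ref{t21}(i) adapts the Kolmogorov--Kronecker
proof of the Marcinkiewicz--Zygmund strong law. For part (ii) we keep
the symmetrisation argument of \cite[Prop.~4.2]{bdm}.

(ii) Lemma \ref{test} is a one-sided form of a criterion of Khintchine
\cite{kh}, proved by the usual Ottaviani and Feller--Chung arguments.
The comparison with a normal law of variance $V(\sqrt t)$, up to a
summable error, is the plan of \cite{bdm}; for random walks compare
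\cite{fkk}. Smooth test functions go back to Lindeberg, and Pinsky
\cite{pin} used them for tail estimates of iterated logarithm type. The
saving here comes from applying them directly to the untruncated process
(Lemma \ref{gauss}).
\end{remark}

\section{One-Sided Case}\label{s3}

For $1/2<\kappa<1$, put
\begin{gather*}
W(y)=\int_0^y\!\int_x^1z\,\Pi^{(-)}(\dd z)\,\dd x
=\int z\,(z\wedge y)\,\Pi^{(-)}(\dd z),\\
J(\lambda)=\int_0^1\exp\Big\{-\lambda
\Big(\frac{y^{2-1/\kappa}}{W(y)}\Big)^{\kappa/(1-\kappa)}\Big\}\frac{\dd y}{y},
\end{gather*}
and $\lambda_J^*=\inf\{\lambda>0:J(\lambda)<\infty\}$.

\begin{thm}\label{t31}
Let $1/2<\kappa<1$.

\noindent(i) If $\int_0^1\pibar^{(+)}(x^\kappa)\,\dd x=\infty$, then
$L_\kappa(X)=\infty$.

\noindent(ii) If \eqref{mom} holds, then $L_\kappa(X)=0$.

\noindent(iii) If $\int_0^1\pibar^{(+)}(x^\kappa)\,\dd x<\infty
=\int_0^1\pibar^{(-)}(x^\kappa)\,\dd x$, then
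\begin{equation}\label{bounds}
\tfrac1{12}(\lambda_J^*)^{1-\kappa}\le L_\kappa(X)\le5(\lambda_J^*)^{1-\kappa}.
\end{equation}
In particular, $L_\kappa(X)$ is zero, finite and positive, or infinite,
according as $\lambda_J^*$ is.
\end{thm}

\begin{remark}
(i) This contains all five cases of \cite[Thm.~3.1]{bdm}, and adds the
bounds \eqref{bounds}. In the arXiv version, $W$ is printed with
$\Pi^{(+)}$. That is a misprint: the proof there (Prop.~5.2) uses
$\Pi^{(-)}$, as we do.

(ii) For part (i), \cite{bdm} constructs an auxiliary boundary and
analyses it with the Abel--Dini theorem. We keep only their last big
jump argument (Lemma \ref{jump}), and replace the rest by an inequality
for two increments (Lemma \ref{mean}). For part (iii), they pass to the
first passage subordinator and estimate its lower tail by normal
approximation. We apply two standard tools, the maximal inequality and
the Paley--Zygmund inequality, to the exponential martingale of the
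process itself.
\end{remark}

When $X\in bv$, let
$A_\pm(x)=\int_0^x\pibar^{(\pm)}(y)\,\dd y=\int(y\wedge x)\,\Pi^{(\pm)}(\dd y)$.

\begin{thm}\label{t32}
Let $\kappa>1$, and let $X\in bv$ have zero drift. If
\begin{equation}\label{c32}
\int\frac{\Pi^{(+)}(\dd x)}{x^{-1/\kappa}+A_-(x)/x}=\infty,
\end{equation}
then $L_\kappa(X)=\infty$. Otherwise $L_\kappa(X)\le0$.
\end{thm}

\begin{thm}\label{t33}
Let $\kappa>1$, and let $X\in bv$ have zero drift. Then
$X_t/t^\kappa\to+\infty$ a.s.\ as $t\downarrow0$ if and only if both
\begin{gather}
\int_0^1\exp\Big\{-d\,\frac{A_+(y)^{\kappa/(\kappa-1)}}{y}\Big\}
\frac{\dd y}{y}<\infty\quad\text{for every }d>0,\label{c33a}\\
\int\frac{x}{A_+(x)}\,\Pi^{(-)}(\dd x)<\infty.\label{c33b}
\end{gather}
\end{thm}

\begin{remark}
The boundary used under \eqref{c32} is that of \cite[Prop.~5.3]{bdm}.
The converse is reduced to Lemma \ref{irreg}, which is due to Bertoin
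\cite{b2}. We prove it by time reversal instead of the path coupling of
\cite{b2,bdm}; the calculation is an elementary case of Vigon's formula
for ladder heights \cite{vig}. The proof of Theorem \ref{t33} uses
Laplace transform bounds in the manner of Fristedt and Pruitt \cite{fp},
and a disjoint events argument of the kind used by Kesten \cite{kes}.
\end{remark}

\section{Proofs for Section \ref{s2}}\label{s4}

\subsection{Proof of Theorem \ref{t21}}

(i) If $\kappa\ge1$, then \eqref{mom} gives $X\in bv$, so $X$ is the sum
of its jumps. By subadditivity and \eqref{drift},
$|X_t|^{1/\kappa}\le\sum_{s\le t}|\Delta_s|^{1/\kappa}=o(t)$ a.s.

If $1/2<\kappa<1$, then
\[
\int_0^\infty\min\big(|x|s^{-\kappa},\,x^2s^{-2\kappa}\big)\,\dd s
=\Big(\frac1{1-\kappa}+\frac1{2\kappa-1}\Big)|x|^{1/\kappa}.
\]
By \eqref{mom}, the compensated Poisson integral $M_t$ of $xs^{-\kappa}$
over $(0,t]\times[-1,1]$ therefore exists. It is a right-continuous
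martingale with $M_0=0$. Integrating $X_t-\gamma t=\int_0^ts^\kappa\,\dd M_s$
by parts gives
$|X_t-\gamma t|\le2t^\kappa\sup_{s\le t}|M_s|=o(t^\kappa)$ a.s.

(ii) Suppose that $X_t-a(t)=O(t^\kappa)$ along rational $t\downarrow0$
with positive probability, and let $X'$ be an independent copy of $X$.
With positive probability $X_t-X'_t=O(t^\kappa)$, first along the
rationals and then, by right-continuity, for all $t$. The jumps of
$X-X'$ are then $O(t^\kappa)$ too. But for all $C,\veps>0$, the number of
$t\le\veps$ at which $X-X'$ jumps by more than $Ct^\kappa$ in modulus is
Poisson with mean $2\int_0^\veps\pibar(Ct^\kappa)\,\dd t=\infty$. This is
a contradiction. \qed

\subsection{Proof of Theorem \ref{t22}}\label{s42}

We need two lemmas. The first turns tail probabilities into almost sure
statements.

\begin{lem}\label{test}
Let $\kappa>0$. Suppose there are $K\ge0$ and $c>0$ such that
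\begin{equation}\label{H}
P(X_t\ge-Kt^\kappa)\ge c\quad\text{for all small }t.
\end{equation}
For $a>0$ put $Q(a)=\int_0^1P(X_t>at^\kappa)\,\dd t/t$. Then
$L_\kappa(X)\le a$ if $Q(a)<\infty$, and $L_\kappa(X)\ge a$ if
$Q(a)=\infty$.
\end{lem}

\begin{proof}
Write $p(t)=P(X_t>at^\kappa)$, and suppose first that $Q(a)<\infty$.
Given $b>a$, choose $r<1$ with $br^{2\kappa}-K(1-r^2)^\kappa>a$. Let
\[
\tau_n=\inf\{s\ge r^{n+1}:X_s>bs^\kappa\}.
\]
If $\tau_n<r^n$ and $t\in[r^n,r^{n-1}]$, then $r^2t\le\tau_n<t$. So
\eqref{H} and the strong Markov property at $\tau_n$ give
$p(t)\ge cP(\tau_n<r^n)$ for such $t$, when $n$ is large. Integrating
against $\dd t/t$ shows that $\sum_nP(\tau_n<r^n)<\infty$. Hence
$L_\kappa(X)\le b$ by the Borel--Cantelli lemma.

Now suppose $Q(a)=\infty$, and fix $r\in(0,1)$. In each interval
$[r^{n+1},r^n]$ pick a point where $p$ is at least half its supremum
there. Keeping either the even or the odd terms, we obtain times with
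\begin{equation}\label{seq}
t_{n+1}\le rt_n,\qquad\sum_np(t_n)=\infty .
\end{equation}
Put $s_n=\sum_{k\ge n}t_k$, so that $s_{n+1}\le rs_n$ and
$t_n\ge(1-r)s_n$. The events $\{X_{s_n}-X_{s_{n+1}}>at_n^\kappa\}$ are
independent, so infinitely many of them occur a.s. For large $m$, let
$\nu$ be the least index $n\ge m$ of one that occurs. Since $\{\nu=n\}$
is independent of $X_{s_{n+1}}$, \eqref{H} shows that with probability
at least $c$,
\[
X_{s_\nu}>at_\nu^\kappa-Ks_{\nu+1}^\kappa
\ge\big(a(1-r)^\kappa-Kr^\kappa\big)s_\nu^\kappa .
\]
Let $m\to\infty$. As $L_\kappa(X)$ is a constant, it is at least
$a(1-r)^\kappa-Kr^\kappa$. Finally let $r\downarrow0$.
\end{proof}

The second lemma estimates the tails when $\kappa=1/2$. Its error term
is
\[
\veps(t)=|\gamma|\sqrt t+\int x^2
\min\Big(\frac{|x|}{\sqrt t},\frac{\sqrt t}{|x|}\Big)\Pi(\dd x).
\]
This tends to $0$ as $t\downarrow0$, by dominated convergence. The
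minimum has integral $4$ against $\dd t/t$ on $(0,\infty)$, so
\begin{equation}\label{err}
\int_0^1\veps(t)\,\frac{\dd t}{t}\le2|\gamma|+4V(1)<\infty .
\end{equation}

\begin{lem}\label{gauss}
As $t\downarrow0$, $X_t/\sqrt t\to0$ in probability. For $0<a<b$ there
are $c,C>0$ such that, for $0<t\le1$ and $v=V(\sqrt t)$,
\[
P(X_t>b\sqrt t)\le\e^{-a^2/2v}+C\veps(t),\qquad
P(X_t>a\sqrt t)\ge c\,\e^{-b^2/2v}-C\veps(t).
\]
\end{lem}

\begin{proof}
Let $G$ be a centred normal variable of variance $v$. With
$z=\theta x/\sqrt t$, use $|\e^{\ii z}-1-\ii z+z^2/2|\le|z|^3/6$ for
$|x|\le\sqrt t$, and $|\e^{\ii z}-1-\ii z|\le2|z|$ for $|x|>\sqrt t$.
Since the exponential is $1$-Lipschitz on the left half-plane,
\begin{equation}\label{cf}
\big|E\e^{\ii\theta X_t/\sqrt t}-E\e^{\ii\theta G}\big|
\le\big|t\Psi(\theta/\sqrt t)+\tfrac12\theta^2v\big|
\le2(|\theta|+|\theta|^3)\,\veps(t).
\end{equation}
The first claim follows, because $v\to0$ as $t\downarrow0$.

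Put $m=(a+b)/2$, and fix a smooth $f$ with
$\mathbf 1_{(m,\infty)}\le f\le\mathbf 1_{(a,\infty)}$. As $f'$ is smooth
with compact support, Fourier inversion gives a Schwartz function $g$
with
\[
f(x)=\int g(\theta)\,\frac{\e^{\ii\theta x}-1}{\ii\theta}\,\dd\theta .
\]
By Fubini's theorem and \eqref{cf},
$|Ef(X_t/\sqrt t)-Ef(G)|\le C\veps(t)$, where
$C=2\int|g(\theta)|(1+\theta^2)\,\dd\theta$. Now $Ef(X_t/\sqrt t)$ lies
between $P(X_t>b\sqrt t)$ and $P(X_t>a\sqrt t)$, while
\[
c\,\e^{-b^2/2v}\le P(m<G<b)\le Ef(G)\le P(G>a)\le\e^{-a^2/2v}.
\]
The leftmost inequality holds with $c$ independent of $t$, because
$v\le V(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t22}]
Since $X_t/\sqrt t\to0$ in probability, \eqref{H} holds for $\kappa=1/2$,
and $L_{1/2}(X)\ge0$. Integrate the bounds of Lemma \ref{gauss} against
$\dd t/t$, substitute $x=\sqrt t$, and use \eqref{err}. With Lemma
\ref{test} this gives, for $0<a<b$,
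\begin{align*}
I(a)<\infty\ &\Longrightarrow\ Q(b)<\infty\ \Longrightarrow\ L_{1/2}(X)\le b,\\
I(b)=\infty\ &\Longrightarrow\ Q(a)=\infty\ \Longrightarrow\ L_{1/2}(X)\ge a.
\end{align*}
Thus $L_{1/2}(X)=\lambda_I^*$. The process $-X$ has the same function
$V$, which yields the other two equalities.
\end{proof}

\section{Proofs for Section \ref{s3}}\label{s5}

\subsection{Proof of Theorem \ref{t31}}

\begin{lem}\label{jump}
Let $b$ be positive and nondecreasing, with
$\int_0^1\pibar^{(+)}(2b(t))\,\dd t=\infty$. If $P(X_t\ge-b(t))\ge1/2$
for all small $t$, then $\limsup_{t\downarrow0}X_t/b(t)\ge1$ a.s.
\end{lem}

\begin{proof}
The times $t\in(0,\veps]$ with $\Delta_t>2b(t)$ form a Poisson process
with infinitely many points, accumulating only at $0$. Let $\tau$ be the
last one. It is determined by the jumps at times $\ge\tau$, so for small
$\veps$ the Mecke formula gives
\[
P(X_{\tau-}\ge-b(\tau))=\int_0^\veps P(X_t\ge-b(t))\,P(\tau\in\dd t)\ge\tfrac12 .
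\]
On this event $X_\tau>b(\tau)$. Let $\veps\downarrow0$ and apply the
$0$-$1$ law.
\end{proof}

\begin{lem}\label{mean}
If $\kappa<1$, $\gamma=0$ and $L_\kappa(X)<\infty$, then
$E|X_t|=O(t^\kappa)$ as $t\downarrow0$.
\end{lem}

\begin{proof}
Put $\mu(t)=E\max(X_t,0)=E\max(-X_t,0)=\frac12E|X_t|$. Fix a positive
$a>L_\kappa(X)$, and write $b=at^\kappa$. Then $p:=P(X_t>b)\to0$ as
$t\downarrow0$. The variables $\xi=X_t$ and $\xi'=X_{2t}-X_t$ are i.i.d.\
and centred, so
\[
\mu(2t)\ge-E[\xi+\xi';\,\xi\le b,\,\xi'\le b]
=2(1-p)E[\xi;\,\xi>b]\ge2(1-p)(\mu(t)-b).
\]
Take $q\in(2^{\kappa-1},1)$ and $g(t)=\mu(t)/t^\kappa$. It follows that
$g(t)\le a+qg(2t)$ for all $t$ up to some $t_0>0$. Since $g$ is bounded
on $[t_0,2t_0]$, iteration bounds it on $(0,t_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t31}]
As $\gamma t=o(t^\kappa)$, we may take $\gamma=0$.

(i) Suppose $L_\kappa(X)<\infty$. By Lemma \ref{mean} and Markov's
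inequality, Lemma \ref{jump} applies with $b(t)=Kt^\kappa$ for every
large $K$. Hence $L_\kappa(X)\ge K$ for every large $K$, a contradiction.

(ii) This follows from Theorem \ref{t21}(i).

(iii) The compensated sum of the upward jumps is a.s.\ $o(t^\kappa)$, by
Theorem \ref{t21}(i). So we may assume that there are none. Then
$E\e^{\theta X_t}=\e^{t\psi(\theta)}$ for $\theta>0$, where
\[
\frac{\psi(\theta)}{\theta}
=\frac1\theta\int(\e^{-\theta x}-1+\theta x)\,\Pi^{(-)}(\dd x)
=\int_0^1(1-\e^{-\theta x})\,\pibar^{(-)}(x)\,\dd x .
\]
This function is concave, and increases from $0$ to $\infty$ because
$\int x\,\Pi^{(-)}(\dd x)=\infty$. In particular
$\psi(2\theta)\le4\psi(\theta)$ and $\psi'/\psi\ge1/\theta$. Define
functions $s$ and $H$ of $\theta$ by
\[
s^{\kappa-1}=\psi/\theta,\qquad
H=\theta s^\kappa=s\psi=(\theta/\psi^\kappa)^{1/(1-\kappa)}.
\]
Note that $s$ decreases to $0$. Let $\ell$ be the infimum of the
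$\lambda>0$ for which
\begin{equation}\label{Hint}
\int_1^\infty\e^{-\lambda H(\theta)}\,\frac{\dd\theta}{\theta}<\infty .
\end{equation}
Since $\frac13(z\wedge z^2)\le\e^{-z}-1+z\le z\wedge z^2$ for $z\ge0$, the
ratio of $\psi(\theta)$ to $\theta^2W(1/\theta)$ lies in $[\frac13,1]$.
Substituting $y=1/\theta$ in $J$ gives
$\ell\le\lambda_J^*\le3^{\kappa/(1-\kappa)}\ell$. So it suffices to prove
\[
\tfrac14\ell^{1-\kappa}\le L_\kappa(X)\le5\ell^{1-\kappa}.
\]

\emph{Upper bound.} Let $\lambda>\ell$. Let $\theta_n$ maximise $H$ on
$[2^n,2^{n+1}]$, and write $s_n=s(\theta_n)$. Then
$\sum_n\e^{-\lambda H(\theta_n)}<\infty$, and
$s_n^{\kappa-1}\le4s_{n-1}^{\kappa-1}$ by concavity. The martingale
$\e^{\theta X_t-t\psi}$ ever exceeds $\e^{\lambda H}$ with probability at
most $\e^{-\lambda H}$. So a.s., for all large $n$,
\[
X_t\le ts_n^{\kappa-1}+\lambda s_n^\kappa\quad\text{for every }t\ge0 .
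\]
For small $t$, take the first $n$ with $s_n\le t/\lambda$. The right side
is then at most $5\lambda^{1-\kappa}t^\kappa$.

\emph{Lower bound.} Suppose $u:=t\psi(\theta)\ge2$. The variable
$Z=\e^{\theta X_t-u}$ has $EZ=1$ and $EZ^2\le\e^{2u}$. By the
Paley--Zygmund inequality $P(Z>\frac12)\ge1/(4EZ^2)$, and hence
\begin{equation}\label{pz}
P\big(X_t>u/(2\theta)\big)\ge\tfrac14\e^{-2u}.
\end{equation}
Choosing $\theta$ to make $u=2$ gives $P(X_t>0)\ge\frac14\e^{-4}$ for all
$t>0$. So \eqref{H} holds, and $L_\kappa(X)\ge0$.

Now let $0<\lambda<\ell/2$, and follow the curve
\[
u=2+\lambda H(\theta),\qquad t=u/\psi=2/\psi+\lambda s,\qquad\theta\ge1,
\]
along which $t$ decreases to $0$. On it,
\[
\frac u\theta=\Big(\frac uH\Big)^{1-\kappa}t^\kappa\ge\lambda^{1-\kappa}t^\kappa,
\qquad
-\frac{\dd t}{t}=\frac{\dd\psi}{\psi}-\frac{\dd u}{u}
\ge\frac{\dd\theta}{\theta}-\frac{\dd u}{u}.
\]
The form $\e^{-2u}\,\dd u/u$ is exact and $u\ge2$, so its integral along
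any arc is at most $\int_2^\infty\e^{-2w}\,\dd w/w<1$. With
$a=\lambda^{1-\kappa}/2$, \eqref{pz} therefore gives
\[
4\int_0^{t(1)}P(X_t>at^\kappa)\,\frac{\dd t}{t}
\ge\e^{-4}\int_1^\infty\e^{-2\lambda H}\,\frac{\dd\theta}{\theta}-1=\infty .
\]
By Lemma \ref{test}, $L_\kappa(X)\ge a$. Let $\lambda\uparrow\ell/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t32}}

From now on $X=S-T$, where $S$ and $T$ are independent driftless
subordinators with L\'evy measures $\Pi^{(+)}$ and $\Pi^{(-)}$. Since
$T_t\wedge x\le\sum_{s\le t}(\Delta T_s\wedge x)$, and likewise for $S$,
Markov's inequality gives
\begin{equation}\label{markov}
P(S_t>x)\le tA_+(x)/x,\qquad P(T_t>x)\le tA_-(x)/x .
\end{equation}

\begin{lem}\label{irreg}
If $\rho:=\int(x/A_-(x))\,\Pi^{(+)}(\dd x)<\infty$, then a.s.\
$S_t\le T_t$ for all small $t$.
\end{lem}

\begin{proof}
It is enough to show that $P(X_t>0\text{ for some }t)\le2\rho$. Indeed,
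deleting the jumps of $S$ above a small level makes $\rho$ arbitrarily
small and does not change $X$ near time $0$. By monotone approximation
of $S$, we may assume in proving this bound that $\Pi^{(+)}$ is finite.

Let $\overline X$ and $\underline X$ be the running supremum and infimum.
The process can first become positive only at a jump of $S$. By the
compensation formula this has probability $\int G(x)\,\Pi^{(+)}(\dd x)$,
where
\[
G(x)=\int_0^\infty P(\overline X_t=0,\ X_t>-x)\,\dd t
=\int_0^\infty P(X_t=\underline X_t>-x)\,\dd t .
\]
The second equality is time reversal on $[0,t]$. Now add up
$\Delta T_t\wedge x$ over the times $t$ with
$X_{t-}=\underline X_{t-}>-x$. Each such jump lowers the infimum by
$\Delta T_t$, starting from a level in $(-x,0]$, so the total is at most
$2x$. By the compensation formula its mean is $A_-(x)G(x)$. Hence
$G(x)\le2x/A_-(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t32}]
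Let $f(x)=1/(x^{-1/\kappa}+A_-(x)/x)$. It increases continuously from $0$
to $\infty$, and $f(x)/x$ decreases.

Assume \eqref{c32}. For $0<\alpha\le1/2$ define $b$ by
$f(b(t))=t/\alpha$. Then $P(X_t<-b(t))\le\alpha$ by \eqref{markov}, and
\[
\int_0^\infty\pibar^{(+)}(2b(t))\,\dd t=\alpha\int f(x/2)\,\Pi^{(+)}(\dd x)
\ge\frac\alpha2\int f\,\dd\Pi^{(+)}=\infty .
\]
The divergence is at $t=0$, since the integrand vanishes for large $t$.
As $b(t)\ge(t/\alpha)^\kappa$, Lemma \ref{jump} gives
$L_\kappa(X)\ge\alpha^{-\kappa}$. Let $\alpha\downarrow0$.

If \eqref{c32} fails, then $\min(x^{1/\kappa},x/A_-(x))\le2f(x)$ is
$\Pi^{(+)}$-integrable. Write $S=S'+S''$, where $S'$ collects the jumps
whose size $x$ satisfies $x^{1/\kappa}\le x/A_-(x)$. Almost surely,
$S'_t=o(t^\kappa)$ by Theorem \ref{t21}(i), and $S''_t\le T_t$ for small
$t$ by Lemma \ref{irreg}. Hence $L_\kappa(X)\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{t33}}

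Both sides of the equivalence fail if $\Pi^{(+)}=0$, so assume
$\Pi^{(+)}\ne0$. If $X_t/t^\kappa\to\infty$, then $P(S_t>t^\kappa)\to1$,
and \eqref{markov} gives $x^{-1/\kappa}\le2A_+(x)/x$ for small $x$.
Theorem \ref{t32}, applied to $-X$, then yields \eqref{c33b}. In turn,
under \eqref{c33b}, Lemma \ref{irreg} applied to the pair $(2T,S)$ gives
$S_t/2\le X_t\le S_t$ for small $t$. It remains to show that
$S_t/t^\kappa\to\infty$ a.s.\ if and only if \eqref{c33a} holds.

Let $\Phi(\theta)=\int(1-\e^{-\theta x})\,\Pi^{(+)}(\dd x)$. This time
define $s$ and $H$ by
\[
s^{\kappa-1}=\Phi/\theta,\qquad
H=\theta s^\kappa=(\Phi^\kappa/\theta)^{1/(\kappa-1)}.
\]
Again $s$ decreases to $0$. The ratio of $\Phi(\theta)$ to
$\theta A_+(1/\theta)$ lies in $[\frac12,1]$, so \eqref{c33a} says that
\eqref{Hint} holds for every $\lambda>0$.

Suppose \eqref{Hint} holds for some $\lambda$, and choose $\theta_n$ and
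$s_n$ as in the upper bound above. The martingale
$\e^{t\Phi-\theta S_t}$ shows that a.s., for all large $n$ and all $t$,
we have $S_t\ge s_n^{\kappa-1}(t-\lambda s_n)$. Also
$s_n^{\kappa-1}\ge s_{n-1}^{\kappa-1}/4$, since $\Phi$ increases. The
first $n$ with $s_n\le t/(2\lambda)$ gives
$S_t\ge\frac18(2\lambda)^{1-\kappa}t^\kappa$ for small $t$. Under
\eqref{c33a} we may let $\lambda\downarrow0$, so $S_t/t^\kappa\to\infty$.

Suppose instead that \eqref{Hint} fails for some $\lambda>0$. Put
$u=1+\lambda H$, and define $t$ by
$\lambda^{1-\kappa}t^\kappa=u/\theta=1/\theta+\lambda s^\kappa$, so that
$t$ decreases to $0$ as $\theta\to\infty$. Then
$(t\Phi)^\kappa=u(\lambda H)^{\kappa-1}\le u^\kappa$. With
$a=2\lambda^{1-\kappa}$, we get
\[
p(t):=P(S_t\le at^\kappa)\ge E\e^{-\theta S_t}-\e^{-2u}
\ge\e^{-u}-\e^{-2u}\ge\tfrac12\e^{-u}.
\]
Since $-\kappa\,\dd t/t=\dd\theta/\theta-\dd u/u$, it follows as in the
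lower bound above that $\int_0^1p(t)\,\dd t/t=\infty$. Choose times $t_n$
satisfying \eqref{seq} with $r=1/2$.

If $S_t/t^\kappa\to\infty$ a.s., there is an $\veps>0$ such that
$q:=P(S_t>a(2t)^\kappa\text{ for all }t\in(0,\veps])>0$. For
$t_n\le\veps$, the event
\[
C_n=\{S_{t_n}\le at_n^\kappa\}\cap
\{S_{t_n+t}-S_{t_n}>a(2t)^\kappa\text{ for all }t\in(0,\veps]\}
\]
has probability $qp(t_n)$. These events are disjoint: if
$t_n<t_m\le\veps$, then on $C_n$ we have
$S_{t_m}>a(2(t_m-t_n))^\kappa\ge at_m^\kappa$. This contradicts
$\sum_np(t_n)=\infty$. \qed

\end{document}
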